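# Quantum Hyperbolic Invariants: A Short Proof of Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a closed connected oriented 3-manifold, $L$ a non-empty link in $W$, and $\rho$ a flat bundle over $W$ with structure group the Borel subgroup of $SL(2,\mathbb C)$. Baseilhac and Benedetti proved that, for each odd $N>1$, the $N$-th power of Kashaev's state sum is an invariant of $(W,L,\rho)$. We give a short self-contained proof. We extend the state sum to triangulations whose vertices need not lie on $L$, and invariance then follows by collapsing edges. The proof uses no spines, quotes no theorem on moves between triangulations, and needs no theory of integral charges. The identities of the quantum dilogarithm are proved in an appendix.

*Keywords: quantum dilogarithm, state sum invariants, quasi-regular triangulations.*

## 1. Introduction

In [K], Kashaev used the cyclic quantum dilogarithm of [FK] to build a state sum on triangulations of a closed oriented 3-manifold in which a link passes through every vertex. He checked that its $N$-th power is unchanged by certain local moves, and conjectured that it is a topological invariant. Baseilhac and Benedetti coupled the state sum to a flat bundle and proved the conjecture. Their result [BB1, Th. 1.2 and 5.2] is the following; the terms are recalled in §3 and §4.

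**Theorem 1.1.** *For every triple $(W,L,\rho)$ and every odd $N>1$ there is a complex number $K_N(W,L,\rho)$ such that $K(\mathcal T_N)=K_N(W,L,\rho)$ for every full $\mathcal D$-triangulation $\mathcal T$ of $(W,L,\rho)$ and every choice of $N$-th roots.*

The main difficulty in [BB1] is to connect two triangulations through others that have no loop edges and have all their vertices on the link. This is done with the Matveev–Piergallini calculus of spines and a construction with sliding capping discs. Independence of the charge rests on an adaptation of a theorem of Neumann [N], and independence of the cocycle needs a further argument. The sequel [BB2], which treats $PSL(2,\mathbb C)$ with another normalization and a sign ambiguity, follows the same route. The categorical proof of Geer, Kashaev and Turaev [GKT] and the related construction of [GP] also rely on this connectivity argument. See [KSS] for more recent connectivity results of this kind.

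We avoid that problem by allowing vertices off the link. Each such vertex is *anchored* by a triangle, along whose three edges we shift the prescribed total charge. A short exchange argument shows that the anchors do not affect the state sum. We are then free to subdivide.

**Notations.** We work in the PL category, as [BB1] does. Throughout, $W$ is a closed connected oriented 3-manifold, $L\subset W$ is a non-empty link, $B\subset SL(2,\mathbb C)$ is the group of upper triangular matrices, and $\rho$ is a flat principal $B$-bundle over $W$. Triples are taken up to orientation preserving isomorphism.

We put $\omega=e^{2\pi i/N}$ and $\mathbb Z_N=\mathbb Z/N\mathbb Z$. Exponents of $\omega$, including halves, are read in $\mathbb Z_N$, and $\delta$ is the indicator function of $0\in\mathbb Z_N$. The sign $\doteq$ means equality up to one overall $N$-th root of unity.

**Description of the paper.** The topology is in §2. In §3 we treat charges by a count modulo $N$. Theorem 1.1 is proved in §4, and the Appendix contains the algebra. Only elementary PL topology and linear algebra are assumed. The results of [BB1] on scissors congruences are not considered.

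Several ingredients are borrowed.

- The symmetry, pentagon and bubble identities are Kashaev's [K]. Our proof of the pentagon follows [FK], and the way we fix its constant goes back to Baxter; see [MS] for a recent account.
- Lemma 3.1 is an easy mod $N$ case of the theory of [NZ, N]. Absorbing charges into $N$-th roots appears in [BB3].
- Shelling and cutting by hyperplanes are classical; see [Li, Ki]. Corollary 2.3 is a local relative of the capping discs of [BB1].
- The induction in Proposition 4.3 imitates leaf exchanges between spanning trees [Lo].

We have not found the extension of the state sum by anchorings in the literature.

## 2. Quasi-regular triangulations

Our triangulations may be singular, but they are always *quasi-regular*: every edge has two distinct ends. Each cell is then an embedded simplex. We write $E$ for the set of edges of $T$, and $r_i$ for the number of $i$-cells. A *triangulation of $(W,L)$* is one that has $L$ as a subcomplex.

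The link $S_v$ of a vertex $v$ is a triangulated 2-sphere without loops. Its vertices, edges and triangles correspond to the edges, triangles and tetrahedra of $T$ at $v$. Joins are denoted by a dot. We treat the star of $v$ as the abstract ball $v\cdot S_v$, and modify it only in its interior, which is embedded in $W$.

**Definition 2.1.** A *curvature* on $T$ is a function $\kappa:E\to\mathbb Z$ whose sum over the edges at each vertex is $2$. A *corner* at $v$ is a pair $\gamma=(v,\tau)$, where $\tau$ is a triangle containing $v$. We let $[\gamma]:E\to\mathbb Z$ be $1$ on the two edges of $\tau$ at $v$, $-1$ on its third edge, and $0$ elsewhere.

The sum of $[\gamma]$ is $2$ at $v$ and $0$ at every other vertex. The indicator function $1_L$ of the edges of $L$ is a curvature exactly when $L$ contains all the vertices.

We use two *moves* on pairs $(T,\kappa)$, together with their inverses.

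**The $2\to3$ move.** Two tetrahedra with a common face and five distinct vertices are replaced by three tetrahedra around a new edge. The curvature is $0$ on that edge and is otherwise unchanged.

**The bubble move.** A triangle is replaced by two tetrahedra glued along the three faces at a new vertex $v$. We extend $\kappa$ by zero and add $[\gamma]$, where $\gamma$ is any corner at $v$.

A bubble move followed by a $2\to3$ move gives the $1\to4$ move, which cones a tetrahedron from an interior point $v$. It adds $[\gamma]$ to $\kappa$, for any prescribed corner $\gamma$ at $v$.

**Collapses.** Let $e$ be an edge from $v$ to $p$. We call it *collapsible at $v$* if no other edge joins $v$ to $p$, and $S_v=D\cup p\cdot\partial D$ for a disc $D$. Replacing the ball $v\cdot S_v$ by $p\cdot D$ then gives a quasi-regular triangulation $T/e$. In a simplicial complex triangulating $W$, every edge is collapsible.

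**Lemma 2.2.** *Let $e=vp$ be collapsible at $v$. Suppose that $\kappa$ is $1$ on two edges $vq,vr$ and $0$ on the other edges at $v$, and that $q,r$ are vertices of $p\cdot t$ for some triangle $t$ of $D$. Then moves lead from $(T,\kappa)$ to $(T/e,\kappa')$, where $\kappa'$ is obtained by extending $\kappa$ by zero and adding $1$ on the edge $qr$ of $p\cdot t$. Every edge met on the way belongs to $T$ or to $T/e$.*

*Proof.* For a subdisc $D_0$ of $D$ containing $t$, let $T(D_0)$ be obtained by triangulating the ball as
$$v\cdot D_0\ \cup\ vp\cdot\partial D_0\ \cup\ p\cdot\overline{D\setminus D_0}.$$
Then $T(D)=T$, and $T(t)$ comes from $T/e$ by the $1\to4$ move in $p\cdot t$ with corner $(v,vqr)$. So it suffices to shrink $D$ to $t$ by moves.

If $D_0\ne t$, some triangle $s\neq t$ of $D_0$ meets $\partial D_0$ in exactly one edge or in exactly two edges. To see this, call *chord* an interior edge with both ends on the boundary. If there is no chord, each of the at least two boundary edges lies in its own triangle with an interior third vertex, and one of these differs from $t$. If there is a chord, take a minimal disc that is cut off by a chord and does not contain $t$. It is either a single triangle, which serves as $s$, or it has no chord, and then any of its triangles along $\partial D_0$ serves.

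Remove $s$ from $D_0$. In the one-edge case this is a $2\to3$ move, which joins $p$ to the third vertex of $s$. In the two-edge case it is a $3\to2$ move, which deletes the edge $vw$, where $w$ is the common vertex of the two edges. Since $w\ne p$ and $w\notin t$, we have $\kappa(vw)=0$. In both cases $v$, $p$ and the vertices of $s$ are distinct. $\square$

**Corollary 2.3.** *Let $\gamma,\gamma'$ be corners at $v$. Suppose that $\kappa_0$ vanishes on the edges at $v$ and that $\kappa_0+[\gamma]$ is a curvature. Then moves lead from $(T,\kappa_0+[\gamma])$ to a copy of $(T,\kappa_0+[\gamma'])$ in which a new vertex $v'$ replaces $v$. Every new edge met on the way ends at $v'$.*

*Proof.* The two corners correspond to edges $\ell,\ell'$ of $S_v$. Choose distinct triangles $t\supset\ell$ and $t'\supset\ell'$ of $S_v$. Do the $1\to4$ move in $v\cdot t'$, with new vertex $v'$ and corner $(v',v'\cdot\ell')$. Then apply Lemma 2.2 to the edge $vv'$, with $D=\overline{S_v\setminus t'}$. $\square$

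A collapse $T\to T/e$ between triangulations of $(W,L)$ is *admissible* if either $v\notin L$, or $e\subset L$ and the two edges $pv,vq$ of $L$ merge into the edge $p\cdot q$.

**Proposition 2.4.** *Any two triangulations of $(W,L)$ are connected by admissible collapses and their inverses.*

*Proof.* The stellar subdivision of a cell $\sigma$ at an interior point $v$ is undone by collapsing $v$ onto a vertex $p$ of $\sigma$. Here $D$ is the join of the link of $\sigma$ with the face of $\sigma$ opposite to $p$, and the collapse is admissible. Subdividing all tetrahedra, then all triangles, then all edges gives a derived (barycentric) subdivision, which is a simplicial complex.

Two simplicial PL triangulations have a common subdivision. So it remains to compare a simplicial complex $T\subset\mathbb R^d$ with a linear subdivision $T'$. Choose finitely many hyperplanes such that each simplex of $T$ and of $T'$ is an intersection of closed half-spaces bounded by them. Cutting $T$ or $T'$ by all these hyperplanes gives the same complex of convex cells.

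Carry out each cut cell by cell, in order of increasing dimension. At each step a convex cell $\sigma$, whose boundary is already cut, is replaced by two halves $\sigma_\pm$ and a wall $\sigma_0$. Every complex met in this way has a derived triangulation, with a vertex $\hat\tau$ inside each cell $\tau$ and a simplex for each chain of cells. We choose these points in the final complex and, going backwards, put $\hat\sigma=\hat\sigma_0$.

In the derived triangulation after a step, $\hat\sigma_+$ and $\hat\sigma_-$ are not adjacent, so we can collapse both onto $\hat\sigma_0$. The tetrahedra whose chains contain $\sigma_0$ disappear. In the other chains, $\sigma_\pm$ is replaced by $\sigma$. The result is the derived triangulation before the step. Both collapses are admissible, because $\hat\sigma_\pm\in L$ only if $\sigma$ is an edge in $L$. $\square$

**Definition 2.5.** Let $T$ be a triangulation of $(W,L)$. A *partial anchoring* is a sequence of corners $\gamma_i=(v_i,\tau_i)$ at distinct vertices off $L$, such that the other two vertices of $\tau_i$ lie in $L\cup\{v_1,\dots,v_{i-1}\}$. It is an *anchoring* if every vertex off $L$ occurs. An anchoring defines the curvature
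$$\kappa=1_L+\sum_i[\gamma_i].$$

**Lemma 2.6.** *Let $V$ be a set of vertices containing both ends of some edge, and let $u$ be any vertex. If some vertex lies outside $V\cup\{u\}$, then there is a corner $(w,\tau)$ with $w\notin V\cup\{u\}$ and with the other two vertices of $\tau$ in $V$.*

*Proof.* Suppose not. Then a tetrahedron with two vertices in $V$ has all four in $V\cup\{u\}$, hence at least three in $V$. So each tetrahedron sharing a face with it has two vertices in $V$. Since $W$ is connected, all vertices lie in $V\cup\{u\}$, a contradiction. $\square$

Taking $u\in V$, we see that every partial anchoring extends to an anchoring.

## 3. Decorations

### 3.1 Branchings

A *branching* orients the edges so that they order the vertices of each tetrahedron. We then name these vertices $0,1,2,3$. Every total order on the vertices of $T$ gives a branching.

A tetrahedron has sign $*=+$ or $*=-$ according as its order agrees with the orientation of $W$ or not. (The opposite convention amounts to reversing $W$.) Its face opposite to vertex $i$ has sign $\epsilon=*(-1)^i$. Each triangle receives opposite signs from its two tetrahedra.

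### 3.2 Cocycles

Choose a *frame*, that is a point of the fibre of $\rho$, over each vertex. Parallel transport gives a $B$-valued cocycle $z$, and every cocycle representing $\rho$ arises in this way. Let $x(e)$ be the upper right entry of $z(e)$. It changes sign when $e$ is reversed.

The cocycle is *full* if no $x(e)$ vanishes. Since $e$ has distinct ends, $x(e)$ is a non-zero regular function on the irreducible variety $B^{r_0}$ of frames. So the frames giving full cocycles form a dense open set.

For full $z$, choose an $N$-th root $y(e)$ of each $x(e)$, with $y(-e)=-y(e)$. On a branched tetrahedron put
$$X=y_{03}y_{12},\qquad Y=y_{01}y_{23},\qquad Z=y_{02}y_{13}.$$
There $z_{ij}=g_i^{-1}g_j$ for some $g_i\in B$, and $x_{ij}$ is the determinant of the second columns of $g_j$ and $g_i$. The Plücker relation gives $X^N+Y^N=Z^N$.

### 3.3 Charges

A *charge* for $(T,\kappa)$ assigns to each tetrahedron three elements of $\mathbb Z_N$ with sum $1/2$, one for each pair of opposite edges. The total around each edge $e$ of $T$ must be $1-\kappa(e)$. On a branched tetrahedron we write $a,b,c$ for the values on $01,02,12$.

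A *full $\mathcal D$-triangulation* in the sense of [BB1] is a quasi-regular triangulation of $(W,L)$ with all vertices on $L$, together with a branching, a full cocycle representing $\rho$, and an integral charge. The integral charge has sum $1$ on the three pairs of opposite edges of a tetrahedron. Its total is $0$ around edges of $L$ and $2$ around the others, and it satisfies a parity condition that we do not need. Its half modulo $N$ is therefore a charge for $\kappa=1_L$.

Let $J$ be the group of assignments with $a+b+c=0$ in each tetrahedron, and let $\Sigma:J\to\mathbb Z_N^E$ take totals around edges. For $\lambda\in\mathbb Z_N^E$ put $\lambda_X=\lambda_{03}+\lambda_{12}$, and define $\lambda_Y,\lambda_Z$ likewise. Define $\partial\lambda\in J$ by
$$(a,b,c)=*\,(\lambda_Z-\lambda_X,\ \lambda_X-\lambda_Y,\ \lambda_Y-\lambda_Z).$$

**Lemma 3.1.** *Every curvature has a charge, and any two of its charges differ by some $\partial\lambda$.*

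*Proof.* On the edge $uv$ of a positively oriented tetrahedron $(u,v,w,w')$, the value of $\partial\lambda$ is
$$(\lambda_{uw}-\lambda_{vw})-(\lambda_{uw'}-\lambda_{vw'}).$$
These values telescope around $uv$, so $\Sigma\partial=0$.

Let $\Lambda$ be the group of those $\lambda$ with $\lambda_X=\lambda_Y=\lambda_Z$ in every tetrahedron. It is both the kernel of $\partial$ and the annihilator of $\operatorname{im}\Sigma$ for the standard pairing on $\mathbb Z_N^E$. For $\lambda\in\Lambda$, the number $\mu_u=(\lambda_{uv}+\lambda_{uw}-\lambda_{vw})/2$ is the same for any two triangles at $u$ in one tetrahedron, and hence for all triangles at $u$. So $\Lambda$ consists of the functions $\lambda_{uv}=\mu_u+\mu_v$, and has order $N^{r_0}$.

From $\chi(W)=0$ and $r_2=2r_3$ we get $r_1-r_0=r_3$. Thus $\operatorname{im}\partial$ and $\operatorname{im}\Sigma$ both have order $N^{r_3}$. As $|J|=N^{2r_3}$, it follows that $\ker\Sigma=\operatorname{im}\partial$.

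For existence, take any assignment with $a+b+c=1/2$ in each tetrahedron, and let $\theta(e)$ be its totals. If $S_u$ has $n_0$ vertices and $n_2$ triangles, the sum of $1-\kappa-\theta$ over the edges at $u$ is $n_0-2-n_2/2=0$. So $1-\kappa-\theta$ annihilates $\Lambda$, and therefore lies in $\operatorname{im}\Sigma$. $\square$

## 4. Quantum hyperbolic invariants

Fix $(T,\kappa)$, a branching, a full cocycle $z$ with roots $y$, and a charge. A *state* $\alpha$ assigns an element of $\mathbb Z_N$ to each triangle. Each tetrahedron $\Delta$ has a $c$-$6j$-symbol $\Psi_\Delta(\alpha)$, given by (A.1). Set
$$H=N^{-r_0}\prod_{e\in E}y(e)^{(1-N)(1-\kappa(e))}\ \sum_\alpha\prod_\Delta\Psi_\Delta(\alpha),\qquad K=H^N .$$
For a full $\mathcal D$-triangulation $\mathcal T$ and $\kappa=1_L$, this $K$ is the number $K(\mathcal T_N)$ of [BB1].

**Lemma 4.1.** *$K$ does not depend on the branching, the roots or the charge. The resulting function $K(T,\kappa,z)$ is continuous in the full cocycle $z$.*

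*Proof.* Changing $y(e)$ by a sign or by an $N$-th root of unity does not affect the $N$-th power of its edge factor. So we need only consider the sum over states.

*Branching.* Point all the edges at a vertex $v$ towards $v$. In each tetrahedron at $v$, this moves $v$ to the last place by exchanging it with each later vertex in turn. So we get a branching again. By Proposition A.2, the symbols change by matrices acting on their faces. The two tetrahedra at a triangle induce on it the same sequence of exchanges, with opposite signs, so these matrices cancel. Treating all the vertices in turn, we reach the branching of any prescribed total order.

*Roots.* Given an edge $e$, use a total order that starts with its two ends. Then $e$ is the edge $01$ of every tetrahedron containing it. By (A.4), multiplying $y(e)$ by $\omega$ multiplies the symbol of such a tetrahedron by $\omega^{*(\alpha_2-\alpha_3)}$, up to $\doteq$. This factor is the product of $\omega^{\epsilon\alpha}$ over its two faces containing $e$. These factors cancel in pairs.

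*Charge.* Up to $\doteq$, a symbol depends only on its sign, on $Z^N$, and on the parameters $\xi,\eta$ of (A.4). Adding $\partial\lambda$ to the charge has the same effect on these as multiplying each $y(e)$ by $\omega^{\lambda(e)}$. Lemma 3.1 reduces this case to the previous one.

Continuity holds because all the roots involved can locally be chosen continuously. $\square$

**Proposition 4.2.** *A move preserves $K$, provided that the two cocycles are full and agree on common edges.*

*Proof.* By Lemma 4.1 we may choose the branching and the charge as we like, and use the same roots on common edges.

For a $2\to3$ move, use a total order in which the five vertices are $0<\dots<4$ and the new edge is $13$. The five tetrahedra have the same sign. After exchanging the names $1$ and $3$ if necessary, this sign is $+$. Take a charge after the move, and define one before the move by (A.7). The factor $y_{13}^{N-1}$ in Proposition A.3 cancels the factor of the new edge.

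For a bubble move, name the triangle $012$ and the new vertex $3$, so that the corner is $(3,023)$. Extend a charge by $(a,b,c)=(0,\frac12,0)$ on both new tetrahedra. This adds $1$ to the totals on $02$ and $13$ and $0$ to all others, as required. The factor in front of the sum is multiplied by $N^{-1}(y_{02}y_{13})^{1-N}$, which cancels the factor in Proposition A.4. $\square$

The moves of Lemma 2.2 and Corollary 2.3 take place in a ball, over which $\rho$ is trivial. So frames at the vertices give cocycles that agree on common edges at every step.

**Proposition 4.3.** *All anchorings of a triangulation $T$ of $(W,L)$ give the same value $K(T,z):=K(T,\kappa,z)$.*

*Proof.* We show that all anchorings beginning with a given partial anchoring $\mathcal A$ give the same value. We use induction on the number of vertices off $L$ that are missing from $\mathcal A$.

Suppose that only $v$ is missing. Two completions have curvatures $\kappa_0+[\gamma]$ and $\kappa_0+[\gamma']$, where $\kappa_0$ vanishes on the edges at $v$. Apply Corollary 2.3 with a generic frame at $v'$. Proposition 4.2 gives
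$$K(T,\kappa_0+[\gamma],z)=K(T,\kappa_0+[\gamma'],z'),$$
where $z'$ comes from $z$ by a generic change of the frame at $v$. Now let $z'$ tend to $z$.

Suppose that at least two vertices are missing. By induction, each corner $\gamma$ that can be appended to $\mathcal A$ determines a value $K_\gamma$. If $\gamma$ and $\gamma'$ are at different vertices, then $\mathcal A\gamma\gamma'$ and $\mathcal A\gamma'\gamma$ are partial anchorings. Completing them by the same corners gives the same curvature, so $K_\gamma=K_{\gamma'}$. If $\gamma$ and $\gamma'$ are at the same vertex $u$, Lemma 2.6 provides a corner $\gamma''$ at another vertex that can be appended. Then $K_\gamma=K_{\gamma''}=K_{\gamma'}$. $\square$

**Proposition 4.4.** *Let $T\to T/e$ be an admissible collapse. If a choice of frames gives full cocycles $z$ on $T$ and $z'$ on $T/e$, then $K(T,z)=K(T/e,z')$.*

*Proof.* Let $e=vp$, collapsed at $v$. Some edge of $L$ avoids $v$. This is clear if $v\notin L$, and otherwise it holds because only one edge joins $v$ to $p$.

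Apply Lemma 2.6 repeatedly with $u=v$, starting from the vertices of $L$ other than $v$. This anchors every vertex outside $L\cup\{v\}$ by triangles that avoid $v$. The sequence $\mathcal A$ so obtained is also an anchoring of $T/e$.

If $v\notin L$, complete $\mathcal A$ to an anchoring of $T$ by a corner $(v,vqr)$, where $qr$ is an edge of a triangle $t$ of $D$. If $v\in L$, then $\mathcal A$ is already an anchoring of $T$. In that case let $vq$ be the second edge of $L$ at $v$, put $r=p$, and choose a triangle $t$ of $D$ containing $q$.

In both cases Lemma 2.2 applies, and $\kappa'$ is the curvature of $\mathcal A$ on $T/e$. All intermediate cocycles are full, so Proposition 4.2 concludes. $\square$

**Theorem 4.5.** *The number $K(T,z)$ is the same for all triangulations $T$ of $(W,L)$ and all full cocycles $z$ representing $\rho$.*

*Proof.* Take two such pairs $(T,z)$ and $(T',z')$. After a small isotopy of $(W,L)$, the triangulations have no common vertex. Connect them as in Proposition 2.4, and choose frames at the finitely many points that occur as vertices along the way.

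For a dense set of choices all the induced cocycles are full, and then $K$ is constant along the sequence by Proposition 4.4. Since $T$ and $T'$ have no common vertex, some choice induces both $z$ and $z'$. By continuity, $K(T,z)=K(T',z')$. $\square$

*Proof of Theorem 1.1.* Let $K_N(W,L,\rho)$ be the common value in Theorem 4.5. It is defined for every triple. It is preserved by isomorphisms of triples, because the state sum depends only on the oriented decorated triangulation. A full $\mathcal D$-triangulation is a case in which the anchoring is empty. So $K(\mathcal T_N)=K_N(W,L,\rho)$, for any roots, by Lemma 4.1. $\square$

## Appendix: quantum data

**The $c$-$6j$-symbols.** Let $\alpha_i$ be the state of the face opposite to vertex $i$. Written out, the symbols of [BB1, Appendix] are
$$\Psi=\delta(\alpha_0-\alpha_1+\alpha_2)\ \omega^{*(\alpha_0\alpha_3+\alpha_3^2/2)}\ f_*(\alpha_2-\alpha_3),\tag{A.1}$$
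where
$$f_+(n)=\nu\,\omega^{cn-ac/2}\prod_{j=1}^{n-a}\frac{Y}{Z-X\omega^j},\qquad
f_-(n)=\frac{Z^N-X^N}{N(Z-X)\,\nu}\,\omega^{cn+ac/2}\prod_{j=0}^{n+a-1}\frac{Z-X\omega^j}{Y}.\tag{A.2}$$
Here $n\mp a$ may be represented by any non-negative integer, because $\prod_{j\in\mathbb Z_N}(Z-X\omega^j)=Y^N$. The scalar is $\nu=X^{(N-1)/2}g(Z/X)/g(1)$, with $g(x)=\prod_{j=1}^{N-1}(1-x\omega^j)^{j/N}$. Only its $N$-th power matters, and for any branch of $g$ we have
$$\nu^N=\frac1{C_+}\prod_{j=1}^{N-1}(Z-X\omega^{-j})^j,\qquad C_\pm:=\prod_{j=1}^{N-1}(1-\omega^{\mp j})^j .$$

Put $M=N(N-1)/2$ and $s=\sum_{j=0}^{N-1}j^2$. Then $C_+C_-=N^N$, $\ C_-=(-1)^M\omega^sC_+$, and $3s\equiv0\pmod N$. When $a=c=0$, (A.2) gives
$$f_+(n)f_-(n)=\frac{Z^N-X^N}{N(Z-X\omega^n)}.\tag{A.3}$$

For arbitrary charges put $\xi=\omega^{-*a}X/Z$ and $\eta=\omega^{*c}Y/Z$, so that $\xi^N+\eta^N=1$. Then
$$\frac{f_*(n)}{f_*(n-*1)}=\frac{\eta}{1-\xi\omega^n},\qquad\prod_{n\in\mathbb Z_N}f_*(n)=\frac{Y^M}{C_*}.\tag{A.4}$$
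The ratio is read off from (A.2). The product does not depend on the charges. It follows from the value of $\nu^N$ when $*=+$, and then from (A.3) when $*=-$. *The conditions (A.4) determine $f_*$ up to $\doteq$.* Note that $Y^M=(\eta Z)^M$ and that $N$ divides $M$.

**Lemma A.1.** *For $t^N=1$ let $\Phi(t)=\sum_n\omega^{n^2/2}f_+(n)\,t^n$ and $\ell(t)=\xi+\omega^{-1/2}\eta\,t$. Then*
$$\Phi(t/\omega)=\ell(t)\,\Phi(t),\qquad\prod_{t^N=1}\Phi(t)=Z^M .$$

*Proof.* By (A.4), the coefficients $\phi_n$ of $\Phi$ satisfy $(\omega^{-n}-\xi)\phi_n=\omega^{-1/2}\eta\,\phi_{n-1}$. This is the first formula.

For the second, (A.4) and homogeneity let us take $Z=1$, $a=c=0$ and $(X,Y)=(\xi,\eta)$. The product $\Pi$ is a form of degree $N$ in the $f_+(n)$, hence a rational function on the curve $\xi^N+\eta^N=1$. Replacing $\eta$ by $\omega\eta$ permutes its factors, so it is a rational function of $\xi$.

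For $\xi^N\neq1$, $\Pi$ is finite. It is also non-zero: if one $\Phi(t)$ vanished then all would, whereas $f_+\neq0$. As $\xi\to1$ we have $f_+(0)^N\to1$ and $f_+(n)\to0$ for $n\ne0$, so $\Pi\to1$. The same limit holds at the other $N$-th roots of unity, since replacing $\xi$ by $\omega\xi$ translates $f_+$ up to $\doteq$. Thus $\Pi$ has no zero or pole in $\mathbb C$. So it is constant, and equal to $1$. $\square$

**Symmetries.** Fix $\zeta$ with $(\zeta/\sqrt N)^N=\omega^{-s/2}/C_-$. For $\epsilon=\pm$ define symmetric matrices
$$\mathsf A_\epsilon(\beta,\alpha)=\zeta^{\epsilon}\omega^{\epsilon\alpha^2/2}\delta(\alpha+\beta),\qquad\mathsf F_\epsilon(\beta,\alpha)=N^{-1/2}\omega^{\epsilon\alpha\beta}.$$
Then $\mathsf A_-=\mathsf A_+^{-1}$ and $\mathsf F_-=\mathsf F_+^{-1}$. So applying $\mathsf A_\pm$, or $\mathsf F_\pm$, on the two sides of a triangle does not change the sum over its state.

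**Proposition A.2.** *Exchange two consecutive vertices of a decorated tetrahedron. Up to $\doteq$, the new symbol $\Psi'$ is obtained from $\Psi$ by applying a matrix to each of the two faces containing both vertices. The matrix is $\mathsf A_\epsilon$ if they are the first two vertices of the face, and $\mathsf F_\epsilon$ if they are the last two. Here $\epsilon$ is the sign of the face before the exchange.*

*Proof.* The exchange reverses $*$ and the signs of these two faces. So the case $*=-$ is the inverse of the case $*=+$, which we now treat. Primes denote the new data.

The exchanges $(01)$ and $(23)$ both give $(X',Y',Z')=(Z,-Y,X)$ and $(a',c')=(a,b)$. Since $a+b+c=1/2$, we get $\xi'=1/\xi$ and $\eta'=-\omega^{-1/2}\eta/\xi$. Hence
$$f'_-(-n)\doteq\omega^{n^2/2}f_+(n).\tag{A.5}$$
Indeed, by (A.4) both sides have the same successive ratios, and their products agree because $(-1)^M/C_-=\omega^{s/2}/C_+$.

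The exchange $(12)$ gives $(X',Y',Z')=(-X,Z,Y)$ and $(a',c')=(b,c)$. So $\xi'=-\omega^{1/2}\xi/\eta$ and $\eta'=1/\eta$. Hence
$$f'_-(m)\doteq\zeta N^{-1/2}\,\omega^{m^2/2}\,\Phi(\omega^{-m}).\tag{A.6}$$
Indeed, by (A.4) and Lemma A.1, both sides are multiplied by $\eta+\omega^{m+1/2}\xi$ when $m$ increases by one, and both have product $Z^M/C_-$.

Now apply the matrices to (A.1), writing $\beta_i$ for the new state of face $i$. For $(01)$, $(23)$ and $(12)$ respectively, we obtain
$$\begin{aligned}
&\delta(\alpha_1-\alpha_0+\beta_2)\ \omega^{-\alpha_1\beta_3-\beta_3^2/2}\ \omega^{n^2/2}f_+(n), && n=\beta_3-\beta_2,\\
&\delta(\beta_0-\beta_1+\alpha_3)\ \omega^{-\beta_0\alpha_2-\alpha_2^2/2}\ \omega^{n^2/2}f_+(n), && n=\alpha_2-\alpha_3,\\
&\delta(\beta_0-\alpha_2+\alpha_1)\ \omega^{-\beta_0\beta_3-\beta_3^2/2}\ \zeta N^{-1/2}\omega^{m^2/2}\Phi(\omega^{-m}), && m=\alpha_1-\beta_3.
\end{aligned}$$
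By (A.5) and (A.6), these are $\Psi'(\alpha_1,\alpha_0,\beta_2,\beta_3)$, $\Psi'(\beta_0,\beta_1,\alpha_3,\alpha_2)$ and $\Psi'(\beta_0,\alpha_2,\alpha_1,\beta_3)$, up to $\doteq$. $\square$

**The pentagon and bubble relations.** Consider a $2\to3$ move with vertices $0<\dots<4$, new edge $13$ and all signs $+$. The index $i$ refers to the tetrahedron that omits vertex $i$. Suppose the tetrahedra $0,2,4$ carry charges with total $b_0+c_2+b_4=1$ on the edge $13$. Put
$$(a_1,b_1,c_1)=(a_0+a_2,\ b_2+c_4,\ c_0+a_4),\qquad(a_3,b_3,c_3)=(a_2+a_4,\ c_0+b_2,\ a_0+c_4).\tag{A.7}$$
Both triples have sum $1/2$. Also $b_1+a_3=b_0$, $\ c_1+c_3=c_2$ and $a_1+b_3=b_4$. So the totals agree on all nine common edges. Substituting in the definitions of $\xi$ and $\eta$ gives
$$\xi_1=\xi_0\xi_2,\quad\xi_3=\xi_2\xi_4,\quad\eta_0=\eta_1\xi_4,\quad\eta_2=\eta_1\eta_3,\quad\eta_4=\xi_0\eta_3.\tag{A.8}$$

**Proposition A.3.** *Summing over the states of the inner faces, we have $\sum\Psi_0\Psi_2\Psi_4\doteq y_{13}^{N-1}\sum\Psi_1\Psi_3$.*

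*Proof.* Write $\alpha_{ijk}$ for the state of the triangle $ijk$. Both sides vanish unless $\alpha_{034}=\alpha_{234}+\alpha_{124}+\alpha_{014}$. In that case put
$$k=\alpha_{013}-\alpha_{012},\quad m=\alpha_{014}-\alpha_{012},\quad n=\alpha_{124}+\alpha_{014}-\alpha_{023},\quad l=k+n-m .$$
The deltas leave $k$ as the only summation variable. The exponent of $\omega$ in (A.1), totalled on the left, exceeds that on the right by $kl$. So we must prove
$$\sum_k\omega^{kl}f_0(l)\,f_2(m-k)\,f_4(k)\doteq y_{13}^{N-1}f_3(m)\,f_1(n).$$

Let $U,V$ be $N\times N$ matrices with $VU=\omega UV$ and $U^N=V^N=1$. Put $G=\omega^{1/2}UV$, so that $G^j=\omega^{j^2/2}U^jV^j$. The $U^mV^n$ form a basis of the matrix algebra, and each of $U,V,G$ has every $N$-th root of unity as a simple eigenvalue. Multiply the desired identity by $\omega^{(m^2+n^2)/2}U^mV^n$ and sum over $m,n$. It becomes the equivalent identity $P\doteq y_{13}^{N-1}Q$, where
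$$P=\Phi_0(V)\,\Phi_2(G)\,\Phi_4(U),\qquad Q=\Phi_3(U)\,\Phi_1(V).$$

Each of the pairs $(R,R')=(U,V),(G,V),(U,G)$ satisfies $R'R=\omega RR'$. By Lemma A.1 all five factors are invertible, and
$$\Phi(R)\,R'\,\Phi(R)^{-1}=R'\,\ell(R),\qquad\Phi(R')^{-1}R\,\Phi(R')=\ell(R')\,R .$$
We compute $PVP^{-1}$ and $P^{-1}UP$ one factor at a time, using (A.8) for the middle equalities:
$$V\mapsto\xi_4V+\eta_4G\mapsto\xi_4V\ell_2(G)+\eta_4G=\xi_3V+\eta_3\ell_0(V)G\mapsto\xi_3V+\eta_3G,$$
$$U\mapsto\xi_0U+\eta_0G\mapsto\xi_0\ell_2(G)U+\eta_0G=\xi_1U+\eta_1G\ell_4(U)\mapsto\xi_1U+\eta_1G.$$
The results are $QVQ^{-1}$ and $Q^{-1}UQ$. Hence $Q^{-1}P$ commutes with $V$ and with the invertible matrix $Q^{-1}UQ=\ell_1(V)U$. It therefore commutes with $U$, and is a scalar. By Lemma A.1, the $N$-th power of this scalar is
$$\det(Q^{-1}P)=\left(\frac{Z_0Z_2Z_4}{Z_1Z_3}\right)^M=y_{13}^{2M}=\bigl(y_{13}^{N-1}\bigr)^N.\qquad\square$$

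**Proposition A.4.** *For two tetrahedra of opposite signs with the same $X,Y,Z$ and with $a=c=0$,*
$$\sum_{\alpha_0,\alpha_1,\alpha_2}\Psi_+(\alpha_0,\alpha_1,\alpha_2,\alpha_3)\,\Psi_-(\alpha_0,\alpha_1,\alpha_2,\alpha_3')\doteq N\,Z^{N-1}\,\delta(\alpha_3-\alpha_3').$$

*Proof.* The deltas fix $\alpha_1$, and the sum over $\alpha_0$ gives $N\delta(\alpha_3-\alpha'_3)$. What remains is the sum of (A.3) over $n$. It equals $Z^{N-1}$, since $\sum_n(Z-X\omega^n)^{-1}=NZ^{N-1}/(Z^N-X^N)$. $\square$
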